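# A short proof that crossing number on a Heegaard surface does not bound volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalfagianni and Purcell constructed weakly generalised alternating knots on a genus two Heegaard surface of $S^3$ with fixed crossing number, fixed twist number and unbounded volume. We give a short proof of their theorem, valid in every genus $g\ge2$. We first make a two-bridge knot of large volume a component of an alternating link with a fixed diagram. We then merge the components one at a time, losing at most half of the volume at each step.

## 1. Introduction

Lackenby [L] bounded the volume of a hyperbolic alternating link above and below by linear functions of its twist number. Howie and Purcell [HP] extended the lower bound to a large class of weakly generalised alternating (WGA) links. Kalfagianni and Purcell showed that the upper bound does not extend.

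**Theorem** ([KP, Theorems 1.2 and 4.3]). *There are hyperbolic knots $K_n\subset S^3$ with $\operatorname{vol}(K_n)\to\infty$ that have WGA diagrams on a genus two Heegaard surface, with representativity at least six, and with crossing number and twist number independent of $n$. The diagrams can be chosen to have only disc regions and edge-representativity greater than two. They can also be chosen to have a region that is not a disc.*

Their proof starts from two templates, with 72 and 120 vertices, and tracks their properties through several rounds of twisting. It then drills out an unbounded number of curves and shows inductively, using a theorem of Gabai on Dehn filling and the Thurston norm, that the result is hyperbolic. The volume is large because there are many cusps. Reid [R] adapted this method to incompressible surfaces in other manifolds. I know of no other proof of the theorem.

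We prove the following slightly stronger statement.

**Theorem 1.** *Let $F$ be the closed oriented surface of genus $g\ge2$. There are a knot diagram $D$ on $F$ and embeddings $f_n$ of $F$ onto a Heegaard surface of $S^3$ such that each $f_n(D)$ is a WGA diagram, with representativity at least six, of a hyperbolic knot $K_n$, and $\operatorname{vol}(K_n)\to\infty$. Either of the following can be arranged.*

- *Disc case: all regions of $D$ are discs, and the edge-representativity is at least six.*
- *Annular case: one region of $D$ is an annulus, and the others are discs.*

The diagrams $f_n(D)$ are homeomorphic copies of $D$, so they have the same crossing number and twist number. Thus the case $g=2$ contains the whole theorem of Kalfagianni and Purcell. They suggested that higher genus should also be possible.

**What is new.** The main contribution is the proof, which rests on two observations.

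1. For *links* the theorem is nearly immediate. Suppose one component of the diagram is a non-separating simple closed curve. We can embed $F$ so that this component is any two-bridge knot, and the volume of the link is at least the volume of that knot.
2. Two components can be merged by adding at most 46 crossings, keeping the diagram WGA and keeping half of the volume.

The second step uses a single auxiliary circle. That circle can be drawn as part of an alternating diagram, so it needs no separate hyperbolicity proof. There are no templates, no links with unboundedly many components, and no use of Gabai's theorem.

The idea of re-embedding one fixed diagram is from [KP]. Schultens [S] used two-bridge knots to obtain large volume at Heegaard genus two. Half twists and long fillings along crossing circles are standard tools; see [FKP].

## 2. Definitions and quoted results

Let $D$ be a link diagram on $F$. Its *regions* are the components of $F-D$. Curves on $F$ are taken transverse to $D$ and disjoint from its crossings.

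The *edge-representativity* of $D$ is the least value of $|\alpha\cap D|$ over essential simple closed curves $\alpha\subset F$. When $F\subset S^3$, the *representativity* is the least value over those $\alpha$ that bound compressing discs. The diagram is *weakly prime* if every disc in $F$ whose boundary meets $D$ twice meets $D$ in a single arc without crossings. It is *WGA* if it is alternating, checkerboard colourable and weakly prime, every component passes through a crossing, and the representativity is at least four.

We write $\operatorname{vol}(L)$ for the volume of $S^3-L$. We use five published results. The first is also used in [KP], and the others do not concern diagrams on surfaces of positive genus.

**(A) Howie–Purcell** [HP, Theorem 1.1, Corollary 3.16, Proposition 4.10]. Let the link $L$ have a WGA diagram with representativity greater than four on a Heegaard surface of $S^3$ of positive genus. If all regions are discs, then $L$ is hyperbolic. In general $L$ is non-split, and an essential torus in $S^3-L$ can be isotoped to meet the checkerboard surfaces only in closed curves inside non-disc regions. (The last sentence is needed only in the annular case.)

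**(B) Thurston** [T2], [T1, §6.5]. The complement of a non-split link with no essential torus is hyperbolic or Seifert fibred. The simplicial volume of a link complement is a fixed positive multiple of its volume in the first case and is zero in the second. It does not increase when components of the link are deleted.

**(C) Adams** [A, Corollary 5.1]. Let $L\cup C$ be a hyperbolic link, where $C$ bounds a disc meeting $L$ transversely in two points. Inserting a half twist in the two strands through the disc gives a hyperbolic link of the same volume.

**(D) Futer–Kalfagianni–Purcell** [FKP, Theorem 1.1]. Let $M$ be a finite-volume hyperbolic 3-manifold with at least two cusps. Let $s$ be a slope of length $\ell>2\pi$ on an embedded horoball neighbourhood of one cusp. Then the Dehn filling $M(s)$ is hyperbolic, and
$$\operatorname{vol}(M(s))\ge\bigl(1-(2\pi/\ell)^2\bigr)^{3/2}\operatorname{vol}(M).$$
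For $\ell\ge11$ the factor is greater than $1/2$.

**(E) Hyperbolic two-bridge knots have unbounded volume** [L], [S, Lemma 1]. For example, let $J_n$ be the two-bridge knot with Conway notation $2\,2\cdots2$, with $2n$ entries. It is hyperbolic by [M], and $\operatorname{vol}(J_n)\ge n-1$ by [L, Theorem 1].

## 3. The diagrams

This section takes place on the abstract surface $F$.

We use Conway's tangle notation [C]. The tangle $[1]$ is a single crossing, $[1/k]$ is a vertical column of $k$ such crossings, and $[-1/k]$ is its mirror image. The symbol $+$ denotes horizontal sum.

**Medial diagrams.** A connected graph $G\subset F$ has a medial diagram $D(G)$. Put a crossing at the midpoint of each edge, of type $[1]$ when the edge is drawn horizontally. At each corner of each face, join the crossings on the two edges of the corner by an arc running alongside them.

The diagram $D(G)$ is connected, alternating and checkerboard coloured, and every component passes through a crossing. It has a shaded disc region around each vertex of $G$. It has one white region for each face of $G$, homeomorphic to that face.

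**The starting graph.** An *antiprism* is the surface of an octahedron with two opposite open faces removed. It is an annulus made of six triangles, and its six interior edges form a zigzag.

Take a simplicial triangulation of the closed orientable surface of genus $g-1$ that has two disjoint triangles. Remove their interiors, leaving boundary circles $t_0$ and $t_2$. Join these circles, respecting orientation, by a tube made of two antiprisms $A$ and $B$, with
$$\partial A=t_0\cup t_1,\qquad \partial B=t_1\cup t_2.$$
This gives a simplicial triangulation of $F$ in which

> $(*)$ every edge with both endpoints in $A$ lies in $A$.

In the disc case, let $G_0$ be the 1-skeleton. In the annular case, let $G_0$ be the 1-skeleton without the six interior edges of $A$. In either case $G_0$ is the 1-skeleton of a connected triangulated surface, namely $F$ or $F-\operatorname{int}A$. So it has no loops, multiple edges or cut vertices.

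Six arcs of $D(G_0)$ join consecutive edges of the zigzag in $B$. They cut off corners alternately at $t_1$ and $t_2$, so they continue straight through each crossing. Hence they form one component of $D(G_0)$. This component is a simple closed curve $\gamma$, the core of $B$. It is non-separating and is isotopic to the core of $A$.

**Ears.** Let $e=uv$ be an edge of a graph $G\subset F$, and let $p,q\ge1$. Put a new vertex just beside the midpoint of $e$. Join it to $u$ by $p$ parallel edges and to $v$ by $q$ parallel edges, all running alongside $e$. We call this *adding an ear*, and denote the result by $G(p,q)$.

Call a graph *admissible* if it is obtained from $G_0$ by adding finitely many ears. Adding an ear creates no loop or cut vertex, and only cuts some discs off one face. So if $G$ is admissible, all regions of $D(G)$ are discs, except for one annulus with core isotopic to $\gamma$ in the annular case.

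**Lemma 2.** *Let $G$ be admissible. Then $D(G)$ is weakly prime. Every essential simple closed curve meets $D(G)$ at least six times, except possibly for curves isotopic to $\gamma$ in the annular case.*

*Proof.* Let $\Delta$ be a disc whose boundary meets $D(G)$ twice. Then $\partial\Delta$ meets just one shaded region, say the one around the vertex $v$. Let $X$ be the part of $G$ outside this open region. Then $X$ misses $\partial\Delta$ and contains every crossing. It is connected, because $G$ has no loops or cut vertices. It also contains one of the essential curves $t_1,t_2$, so it lies outside $\Delta$. Thus $\Delta$ contains no crossing, and $D(G)$ is weakly prime.

Now let $\alpha$ be an essential simple closed curve meeting $D(G)$ fewer than six times. The colours alternate along $\alpha$, so it has at most two shaded arcs. Homotope each of them, within its region, to meet $G$ only once, at the vertex. Since $G_0\subset G$, the loop $\alpha$ now meets $G_0$ at most twice, and only at vertices.

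If $\alpha$ misses $G_0$, it lies in a non-disc face, which must be the interior of $A$. Otherwise $\alpha$ consists of one or two paths, each crossing a face of $G_0$ from a vertex to a vertex. A path across a triangle is homotopic, relative to its ends, to an edge or a constant path. If all the paths were of this kind, $\alpha$ would be null-homotopic, because $G_0$ has no loops or multiple edges. So we are in the annular case and one path lies in $A$. By $(*)$, the other path, if there is one, can be homotoped into $A$.

Thus $\alpha$ is homotopic into the annular face. Being simple and essential, it is isotopic to the core of $A$, and hence to $\gamma$. ∎

## 4. Making one component a two-bridge knot

Let $J$ be a hyperbolic two-bridge knot. It has tunnel number one. So attaching a tunnel and $g-2$ trivial 1-handles to a solid torus neighbourhood $N(J)$ gives one side $H$ of a genus $g$ Heegaard splitting $S^3=H\cup H'$.

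Take a longitude of $N(J)$ that avoids the feet of the handles. It is isotopic to $J$, it is non-separating on $\partial H$, and it belongs to a free basis of $\pi_1H$. By the classification of surfaces, there is a homeomorphism
$$f_J\colon F\to\partial H$$
taking $\gamma$ to this longitude. For admissible $G$, let $L_J(G)\subset S^3$ be the link with diagram $f_J(D(G))$.

**Lemma 3.** *Let $G$ be admissible. Then $f_J(D(G))$ is WGA with representativity at least six. If $L_J(G)$ has a hyperbolic sublink $L'$, then $L_J(G)$ is hyperbolic and $\operatorname{vol}(L_J(G))\ge\operatorname{vol}(L')$.*

*Proof.* The curve $f_J(\gamma)$ is knotted, so it bounds no compressing disc. The first assertion now follows from Lemma 2.

In the disc case, $L_J(G)$ is hyperbolic by (A).

In the annular case, the checkerboard surfaces cut $S^3$ into copies of the interiors of $H$ and $H'$. By (A), an essential torus could be isotoped into the union $U$ of these two open handlebodies and the annular region. The core of that region belongs to a free basis of $\pi_1H$. So van Kampen's theorem gives
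$$\pi_1U\cong\pi_1H*_{\langle\gamma\rangle}\pi_1H'\cong\mathbb F_{g-1}*\mathbb F_g ,$$
where $\mathbb F_r$ is the free group of rank $r$. A free group does not contain $\mathbb Z^2$, so there is no essential torus. The link is non-split by (A), and it has positive simplicial volume because it contains $L'$. By (B) it is hyperbolic.

In both cases the inequality follows from (B). ∎

The component of $L_J(G_0)$ that projects to $f_J(\gamma)$ is a copy of $J$. Hence $L_J(G_0)$ is hyperbolic, and
$$\operatorname{vol}(L_J(G_0))\ge\operatorname{vol}(J).\tag{1}$$
By (E), this already proves the analogue of Theorem 1 for links. It remains to pass to knots.

## 5. Merging two components

Let $G$ be admissible, and suppose $D(G)$ has more than one link component. Since $D(G)$ is connected, two different components meet at some crossing. Fix such a crossing, independently of $J$. Below, ears are added along the edge $e$ that carries it.

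**Lemma 4.** *For odd $k\geq 1$, the diagram $D(G(k,1))$ has one component fewer than $D(G)$. If $L_J(G)$ is hyperbolic, then for at least one $k\in\{1,45\}$ the link $L_J(G(k,1))$ is hyperbolic and*
$$\operatorname{vol}\bigl(L_J(G(k,1))\bigr)\ge\tfrac12\operatorname{vol}\bigl(L_J(G)\bigr).$$

*Proof.* Draw $e$ horizontally, with the ear above it. Just above the crossing on $e$, the diagram $D(G)$ has two vertical strands, which belong to different components. Passing from $D(G)$ to $D(G(p,q))$ replaces these strands by the tangle $[1/p]+[1/q]$.

For odd $k$, the tangle $[1/k]+[1]$ has no closed component. It joins its two upper ends to each other, and likewise its two lower ends. So it merges the two components, which proves the first assertion.

*Step 1: an alternating crossing circle.* The rational tangles $[1/2]$ and $[-1/2]+[1]$ have the same fraction, so they are isotopic relative to their ends. Hence
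$$[1/2]+[1/2]\;\simeq\;\bigl([1/2]+[-1/2]\bigr)+[1].$$
The tangle in parentheses consists of two parallel vertical strands and a circle $C$ around them. Indeed, $C$ passes over both strands and returns under both.

Insert $k\geq 0$ half twists in these two strands, and call the resulting link $L_k\cup C$. Deleting $C$ leaves the tangle $[1/k]+[1]$, which for $k=0$ is just two vertical strands with a kink. Therefore
$$L_0\cup C=L_J(G(2,2)),\qquad L_0=L_J(G),\qquad L_k=L_J(G(k,1))\quad(k\ge1).$$
The graph $G(2,2)$ is admissible and $L_0$ is hyperbolic. By Lemma 3, the link $L_0\cup C$ is hyperbolic, with volume at least $\operatorname{vol}(L_0)$.

*Step 2: a half twist.* By (C), the manifold $M=S^3-(L_1\cup C)$ is hyperbolic, and
$$\operatorname{vol}(M)=\operatorname{vol}(L_0\cup C)\ge\operatorname{vol}(L_0).$$

*Step 3: one of two slopes is long.* Let $\mu$ and $\lambda$ be the meridian and longitude of $C$. For a suitable orientation of $\lambda$, filling $M$ along $\mu+t\lambda$ inserts $t$ full twists and gives $S^3-L_{1+2t}$.

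Expand a horoball neighbourhood of the cusp of $C$ until it touches itself. On its boundary every slope has length at least $1$. (In upper half-space, put one lift at height $1$. A tangent lift has diameter $1$ and does not overlap its translates.) The triangle inequality now gives
$$\ell(\mu)+\ell(\mu+22\lambda)\ge22\,\ell(\lambda)\ge22.$$
So one of the slopes $\mu$ and $\mu+22\lambda$ has length at least $11$. By (D), one of $L_1$ and $L_{45}$ is hyperbolic with volume at least $\frac12\operatorname{vol}(M)\ge\frac12\operatorname{vol}(L_0)$. ∎

## 6. Proof of Theorem 1

Fix the disc case or the annular case, and let $m$ be the number of components of $D(G_0)$. Starting from $G_0$, perform the move $G\mapsto G(k,1)$ of Lemma 4 a total of $m-1$ times, with $k\in\{1,45\}$ each time. The possible outcomes form a set $\mathcal S$ of at most $2^{m-1}$ admissible graphs, whose medial diagrams are knot diagrams. The set $\mathcal S$ does not depend on $J$.

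Take the two-bridge knots $J_n$ of (E). By (1) and Lemma 4, for each $n$ there is a graph $G\in\mathcal S$ such that $L_{J_n}(G)$ is a hyperbolic knot with
$$\operatorname{vol}(L_{J_n}(G))\ge2^{1-m}\operatorname{vol}(J_n)\ge2^{1-m}(n-1).$$
Since $\mathcal S$ is finite, one graph $G$ works for infinitely many $n$. Pass to this subsequence, and set
$$D=D(G),\qquad f_n=f_{J_n},\qquad K_n=L_{J_n}(G).$$
The knots $K_n$ are hyperbolic and $\operatorname{vol}(K_n)\to\infty$. By Lemma 3, each $f_n(D)$ is WGA with representativity at least six. The regions are as claimed because $G$ is admissible. In the disc case, the edge-representativity is at least six by Lemma 2.

Finally, all genus $g$ Heegaard surfaces of $S^3$ are isotopic [W], so we may take all the $f_n$ to have the same image. ∎
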